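# Characterizing the Distortion Measures for Which Additive Test Channels Solve the Multiple Description Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For one description, additive test channels are asymptotically optimal under essentially every difference distortion measure. For two descriptions, this is known under squared error. We determine how far it extends. Among convex distortion measures that are even, or are analytic with positive curvature at the origin, additive test channels attain the high-resolution sum rate at all distortion levels if and only if the measure is quadratic or of the form $c(e^{ax}-ax-1)$. The second family is the Itakura–Saito distortion in logarithmic coordinates. For it we derive an outer bound for any number of descriptions with tree-structured receivers, and we attain the bound asymptotically with Dirichlet test channels. For gamma sources we solve the problem without excess marginal rate exactly, for all $2^L-1$ receivers. For every other measure in the class, including absolute error and all $p$th powers with $p\ne2$, a periodic perturbation strictly improves on every additive test channel.

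**Index Terms.** Multiple description coding, sum rate, Itakura–Saito distortion, high resolution.

## I. Introduction

In multiple description (MD) coding, a source is encoded into $L$ messages, and a receiver reconstructs it from whichever messages arrive. The central question is how much rate is needed to meet a distortion constraint at each receiver.

El Gamal and Cover [1] gave an achievable region for two descriptions (the EGC region). Ozarow [2] proved it tight for a Gaussian source under squared error. It is also tight without excess sum rate [3] and when one receiver recovers a function of the source [4]. Zhang and Berger [5] showed that it is not tight in general, and their larger region has recently been shown not to be tight either [6]. An $L$-description extension of the EGC region appears in [7].

Ozarow's converse introduces a noisy copy of the source, given which the optimal descriptions are independent. This idea underlies the later Gaussian results. Wang and Viswanath [8] found the vector sum rate for individual and central receivers. Chen [9] found the scalar rate region, and Zhang, Kleijn and Østergaard [10] studied the vector region using an ordered chain of auxiliary variables. Such chains also appear in [11]. Xu, Chen and Wang [12] found the sum rate for tree-structured receivers. Song, Shao and Chen [13] formulated bounds of this type for general sources.

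It is natural to ask how much of this theory depends on squared error. For one description very little does: as the source becomes wide relative to the distortion, an additive test channel is optimal for essentially any difference distortion measure [14]. Zamir [15] proved the two-description counterpart under squared error. Measures that are locally quadratic were treated in [16], in a limit where only their curvature matters. MD quantizers for $p$th-power distortion were analyzed in [17].

The first contribution of this paper is a characterization. Within a broad class of convex measures, Zamir's conclusion holds precisely for squared error and for the linear-exponential (LINEX) family. For all other measures in the class it fails.

The second contribution is a solution for the LINEX family, which is equivalent to the Itakura–Saito distortion used in speech coding [18]. We obtain the asymptotic sum rate for every tree of receivers. We also obtain non-asymptotic solutions for gamma and related sources, including the case of no excess marginal rate posed in [19]. The converse keeps the architecture of [2], [11], [12], with beta noise in place of Gaussian noise, and uses no entropy power inequality.

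Throughout, logarithms are natural, $[L]=\{1,\dots,L\}$, and $h$ denotes differential entropy. Relative entropy is written $\mathsf D(\cdot\|\cdot)$. The variable $G_\alpha$ has the gamma distribution with shape $\alpha$ and unit scale, and $\psi$ is the digamma function.

## II. Problem Formulation and Main Results

### A. Problem Formulation

The distortion measure is $\rho(x-\hat x)$, where $\rho:\mathbb R\to[0,\infty)$ is convex and vanishes only at $0$. The source is an i.i.d. sequence of copies of a real variable $X$, with $h(X)$ finite and $\mathbb E\rho(X)<\infty$.

An encoder maps $X^n$ to messages $M_1,\dots,M_L$. The receiver $S\subseteq[L]$ computes $\hat X_S^n$ from $M_S=(M_l)_{l\in S}$. Given a family of receivers and distortion levels $D_S>0$, the rate vector $(R_l)$ is *achievable* if, for every $\epsilon>0$, some code has rates at most $R_l+\epsilon$ and satisfies
$$\frac1n\sum_{m=1}^n\mathbb E\rho\big(X[m]-\hat X_S[m]\big)\le D_S+\epsilon$$
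at every receiver. Let $R_{\rm sum}(X,\mathbf D)$ be the infimum of $\sum_lR_l$ over achievable vectors.

A family $\mathcal T$ is a *tree* if it contains $[L]$ and all singletons, and any two of its members are nested or disjoint. We write $\mathcal T^\circ$ for its non-singletons, $\mathrm{ch}(S)$ for the children of $S$, and $S^+$ for the parent of $S$. Individual and central receivers form the simplest tree, for which we abbreviate $D_0=D_{[L]}$.

*High resolution* means that $X$ is replaced by $TX$ and $T\to\infty$, with $\rho$ and $\mathbf D$ fixed. For $\rho(x)=|x|^p$ this is the usual small-distortion limit. For a general $\rho$, it keeps the whole shape of $\rho$ relevant.

The LINEX measures are $c(e^{ax}-ax-1)$ with $c>0$ and $a\ne0$. By scaling, it suffices to consider
$$\rho_0(x)=e^x-x-1 .$$
The quantity $\rho_0(x-\hat x)$ is the Itakura–Saito distortion between $e^x$ and $e^{\hat x}$. Define
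$$\delta(\alpha)=\log\alpha-\psi(\alpha),\qquad \eta(\alpha)=h(\log G_\alpha)=\log\Gamma(\alpha)+\alpha-\alpha\psi(\alpha).$$
The function $\delta$ decreases from $\infty$ to $0$. Let $\alpha(D)$ be its inverse, and put $g(D)=\eta(\alpha(D))$. Then $g(D)$ is the maximum entropy at $\rho_0$-distortion $D$. It plays the role that $\frac12\log 2\pi eD$ plays under squared error.

### B. Additive Description Scheme

We use the following corner point of the regions in [1], [7].

**Lemma 2.1.** *Suppose that $I_l=I(A_l;X,A_1,\dots,A_{l-1})$ is finite for each $l$. Suppose also that, for each receiver $S$, some function of $(A_l)_{l\in S}$ estimates $X$ with distortion at most $D_S$. Then $(I_1,\dots,I_L)$ is achievable.*

*Proof:* See Appendix B.

For two descriptions, an *additive test channel* has reconstructions $A_j=X-E_j$, $j=0,1,2$. Here $(E_0,E_1,E_2)$ is independent of $X$, has an arbitrary joint law, and satisfies $\mathbb E\rho(E_j)\le D_j$. Let $R_{\rm add}(X,\mathbf D)$ be the infimum, over these channels, of the EGC sum rate
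$$I(X;A_0,A_1,A_2)+I(A_1;A_2).$$

For $\rho_0$ and a tree $\mathcal T$, we use the following additive channel. Choose $\beta_S>0$ for $S\in\mathcal T$, and set $\sigma_S=\sum_{c\in\mathrm{ch}(S)}\beta_c$. Let $U_{[L]}=G_{\beta_{[L]}}$. For each $S\in\mathcal T^\circ$, draw an independent Dirichlet vector $(W_c)_{c\in\mathrm{ch}(S)}$ with parameters $(\beta_c)$, and put $U_c=U_SW_c$. All of these variables are independent of $X$. Define
$$E_S=\log\frac{U_S}{\mathbb EU_S},\qquad A_l=X-E_l .$$

**Lemma 2.2.** *The variable $X-E_S$ is a function of $(A_l)_{l\in S}$. The distortions $d_S=\mathbb E\rho_0(E_S)$ satisfy*
$$d_{[L]}=\delta(\beta_{[L]}),\qquad d_c=d_S+\delta(\beta_c)-\delta(\sigma_S)\quad\text{for }c\in\mathrm{ch}(S).\tag{1}$$
*Moreover,*
$$h(E_1,\dots,E_L)=\sum_{S\in\mathcal T}\eta(\beta_S)-\sum_{S\in\mathcal T^\circ}\eta(\sigma_S).\tag{2}$$

*Proof:* See Section IV.

### C. Outer Bound to the Sum Rate

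For $0<a<b$, let $N_{a,b}=\log(bB/a)$ with $B\sim\mathrm{Beta}(a,b-a)$, and let $N_{b,b}=0$.

Give the root $[L]$ a formal parent $*$, with $t_*=0$ and $Y_*=X$. Call $\mathbf t=(t_S)_{S\in\mathcal T^\circ}$ *admissible* if $t_S\ge t_{S^+}$ for all $S\in\mathcal T^\circ$. For admissible $\mathbf t$, define recursively, with independent noises,
$$Y_S=Y_{S^+}+N_{a_S,b_S},\qquad a_S=\alpha(D_S+t_S),\qquad b_S=\alpha(D_S+t_{S^+}).$$
Also define
$$\Phi(\mathbf t)=\sum_{S\in\mathcal T^\circ}g(D_S+t_S)-\sum_{S\in\mathcal T}g(D_S+t_{S^+}).$$

**Theorem 2.3.** *Let $\rho=\rho_0$. For every source, every tree and every admissible $\mathbf t$,*
$$R_{\rm sum}(X,\mathbf D)\ \ge\ h(X)+\sum_{S\in\mathcal T^\circ}\big(|\mathrm{ch}(S)|-1\big)h(Y_S)+\Phi(\mathbf t)\ \ge\ Lh(X)+\Phi(\mathbf t).\tag{3}$$

*Proof:* See Section III.

### D. Optimal Sum Rate

**Theorem 2.4.** *Let $\rho=\rho_0$. The function $\Phi$ attains its maximum $\Phi^*$ over admissible $\mathbf t$. There is a Dirichlet test channel, depending only on $\mathcal T$ and $\mathbf D$, such that for every source*
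$$0\le R_{\rm sum}(X,\mathbf D)-Lh(X)-\Phi^*\le\sum_{l=1}^L\big[h(X-E_l)-h(X)\big].\tag{4}$$
*In particular, if $X$ has finite variance and $\mathbb E\rho_0(TX)<\infty$ for all $T>0$, then*
$$\lim_{T\to\infty}\big[R_{\rm sum}(TX,\mathbf D)-Lh(TX)\big]=\Phi^* .$$

*Proof:* See Section IV.

For individual and central receivers, the constant is
$$\Phi^*=\max_{t\ge0}\Big[g(D_0+t)-g(D_0)-\sum_{l=1}^Lg(D_l+t)\Big].\tag{5}$$
If $e^X$ is log-normal and $X$ has variance $\sigma^2$, the gap in (4) is at most $\sum_l\mathrm{Var}(E_l)/(2\sigma^2)$.

### E. Exact Solutions for Gamma Sources

For some sources no limit is needed.

**Theorem 2.5.** *Let $\rho=\rho_0$, and let $r,s_1,\dots,s_L>0$. Write $s_S=\sum_{l\in S}s_l$ and $s=s_{[L]}$.*

*(a) Let $e^X=G_r$ and $D_l=\delta(r+s_l)$. Let each $R_l$ equal the single-description minimum $\eta(r)-\eta(r+s_l)$. With all $2^L-1$ receivers present, these rates are achievable if and only if*
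$$D_S\ge\delta(r+s_S)\qquad\text{for every } S .$$

*(b) Let $e^X=G_bB$, where $B\sim\mathrm{Beta}(r,s)$ is independent of $G_b$ and $b\ge r+s$. For individual and central receivers with $D_0=\delta(b)$ and $D_l=\delta(b)-\delta(r+s)+\delta(r+s_l)$,*
$$R_{\rm sum}=h(X)-\eta(b)+(L-1)\eta(r)+\eta(r+s)-\sum_{l=1}^L\eta(r+s_l).$$

*Proof:* See Section V.

### F. Distortion Measures for Which Additive Test Channels Are Optimal

**Theorem 2.6.** *Let $L=2$, and let $X$ be any bounded source with finite differential entropy. Suppose that $\rho$ is either even, or real-analytic on $\mathbb R$ with $\rho''(0)>0$. Then the following are equivalent.*

1. *For all $D_0,D_1,D_2>0$, we have $\limsup_{T\to\infty}\big[R_{\rm add}(TX,\mathbf D)-R_{\rm sum}(TX,\mathbf D)\big]\le0$.*
2. *Either $\rho(x)=cx^2$ or $\rho(x)=c(e^{ax}-ax-1)$, for some $c>0$ and $a\neq0$.*

*If the second statement fails, then for some $\mathbf D$ the difference in the first statement has a strictly positive limit inferior.*

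*Proof:* See Section VI.

**Remark 2.7.** Squared error is thus the only even convex measure with this property. Absolute error, the other $p$th powers, the Huber loss and $\log\cosh x$ all fail. The two surviving families correspond to the normal and log-gamma location families, which are classically the smooth location families with a one-dimensional sufficient statistic [20]. Our proof does not use that result.

## III. Proof of Theorem 2.3

The following lemma replaces the Gaussian maximum-entropy bound and the worst additive noise lemma of [21].

**Lemma 3.1.** *Let $M$ be finitely valued and let $h(Y^n)$ be finite. Suppose that some function $\hat Y^n$ of $M$ estimates $Y^n$ with $\rho_0$-distortion at most $\delta(b)+\epsilon$. Let $0<a\le b$, and let $N^n$ consist of i.i.d. copies of $N_{a,b}$, independent of $(Y^n,M)$. Then*
$$h(Y^n|M)\le n[\eta(b)+b\epsilon],\tag{6}$$
$$h(Y^n+N^n|M)-h(Y^n|M)\ge n[\eta(a)-\eta(b)-b\epsilon].\tag{7}$$

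*Proof:* Write the actual distortion as $\delta(b)+\epsilon'$, so that $\epsilon'\le\epsilon$. Let $Z_\alpha=\log(G_\alpha/\alpha)$. By (A1), the conditional relative entropy, given $M$, of $Y^n-\hat Y^n$ with respect to i.i.d. copies of $Z_b$ equals
$$n[\eta(b)+b\epsilon']-h(Y^n|M).$$
Its nonnegativity gives (6).

Now add $N^n$. By (A2), the reference variable $Z_b$ becomes $Z_a$. By (A3), the distortion becomes $\delta(a)+\epsilon'$. The relative entropy therefore becomes
$$n[\eta(a)+a\epsilon']-h(Y^n+N^n|M).$$
By data processing it has not increased. Since $(b-a)\epsilon'\le b\epsilon$, this gives (7). ∎

Consider a code that meets the distortion constraints within $\epsilon$. Generate $Y_S^n$ letter by letter from $X^n$. By (A3), the reconstruction $\hat X_S^n$ estimates $Y_{S^+}^n$ with distortion at most $D_S+t_{S^+}+\epsilon$.

For a singleton $l$, (6) gives
$$H(M_l)\ge H(M_l|Y_{l^+}^n)+n\big[h(Y_{l^+})-g(D_l+t_{l^+})-O(\epsilon)\big].\tag{8}$$
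For $S\in\mathcal T^\circ$, subadditivity and (7) give
$$\begin{aligned}
\sum_{c\in\mathrm{ch}(S)}H(M_c|Y_S^n)&\ge H(M_S|Y_S^n)\\
&=H(M_S|Y_{S^+}^n)+I(M_S;Y_{S^+}^n)-I(M_S;Y_S^n)\\
&\ge H(M_S|Y_{S^+}^n)+n\big[h(Y_{S^+})-h(Y_S)\big]\\
&\quad+n\big[g(D_S+t_S)-g(D_S+t_{S^+})-O(\epsilon)\big].
\end{aligned}\tag{9}$$

Add (8) and (9) over all nodes. Each term $H(M_S|Y^n_{S^+})$ with $S\ne[L]$ occurs once on each side and cancels. The remaining term $H(M_{[L]}|X^n)$ is nonnegative. Letting $\epsilon\to0$ proves the first inequality in (3).

The second inequality follows from $h(Y_S)\ge h(X)$ and $\sum_{S\in\mathcal T^\circ}(|\mathrm{ch}(S)|-1)=L-1$. ∎

## IV. Proof of Theorem 2.4

*Proof of Lemma 2.2:* Since $U_S=\sum_{l\in S}U_l$, we have
$$e^{-(X-E_S)}=\sum_{l\in S}\frac{\mathbb EU_l}{\mathbb EU_S}\,e^{-A_l}.$$
This proves the first claim.

Since $\mathbb Ee^{E_S}=1$, we have $d_S=\log\mathbb EU_S-\mathbb E\log U_S$. The relations $\mathbb EW_c=\beta_c/\sigma_S$ and $\mathbb E\log W_c=\psi(\beta_c)-\psi(\sigma_S)$ then give (1).

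For (2), build the tree one split at a time. A split replaces $\log U_S$ by $(\log U_S+\log W_c)_{c\in\mathrm{ch}(S)}$, where $W$ is independent of everything already constructed. The Jacobian of this change of variables depends only on $W$. Hence the joint entropy increases by an amount that does not depend on the law of the earlier variables.

To evaluate this amount, take $U_S=G_{\sigma_S}$. The children are then independent gamma variables, so the increase is $\sum_c\eta(\beta_c)-\eta(\sigma_S)$. Starting from $h(\log U_{[L]})=\eta(\beta_{[L]})$ gives (2). ∎

We now choose the parameters. Rearranging the definition of $\Phi$ gives
$$\Phi(\mathbf t)=-g(D_{[L]})+\sum_{S\in\mathcal T^\circ}\Big[g(D_S+t_S)-\sum_{c\in\mathrm{ch}(S)}g(D_c+t_S)\Big].$$
Every $S\in\mathcal T^\circ$ has at least two children. Also $g(D)\to\infty$ and $g'(D)=\alpha(D)\to0$ as $D\to\infty$. So each bracket is bounded above and tends to $-\infty$ as $t_S\to\infty$. A maximizer $\mathbf t$ therefore exists.

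The constraints are linear, so the Karush–Kuhn–Tucker conditions hold at $\mathbf t$. Set $\nu_l=0$ for singletons. The conditions supply $\nu_S\ge0$ such that, for $S\in\mathcal T^\circ$,
$$\alpha(D_S+t_S)+\nu_S=\sum_{c\in\mathrm{ch}(S)}\big[\alpha(D_c+t_S)+\nu_c\big],\qquad \nu_S(t_S-t_{S^+})=0 .$$
For $S\in\mathcal T$, choose
$$\beta_S=\alpha(D_S+t_{S^+})+\nu_S,\qquad D'_S=\delta(\beta_S)-t_{S^+}\le D_S .$$
Then $\sigma_S=\alpha(D_S+t_S)+\nu_S$. Each $S\in\mathcal T^\circ$ falls into one of two cases.

- If $\nu_S=0$, then $\delta(\beta_S)=D_S+t_{S^+}$ and $\delta(\sigma_S)=D_S+t_S$.
- If $\nu_S>0$, then $t_S=t_{S^+}$ and $\sigma_S=\beta_S$.

In both cases,
$$\delta(\sigma_S)=D'_S+t_S,\qquad \eta(\sigma_S)-\eta(\beta_S)=g(D_S+t_S)-g(D_S+t_{S^+}).$$

The first identity turns (1) into $d_c-d_S=D'_c-D'_S$, with $d_{[L]}=D'_{[L]}$. Hence $d_S=D_S'\le D_S$ at every node. The second identity, together with (2) and $\eta(\beta_l)=g(D_l+t_{l^+})$, gives $-h(E_1,\dots,E_L)=\Phi^*$.

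By Lemma 2.1, the sum rate
$$\sum_lI_l=\sum_lh(A_l)-h(A_1,\dots,A_L|X)=\sum_lh(X-E_l)+\Phi^*$$
is achievable. With Theorem 2.3, this proves (4).

Finally, $h(TX-E_l)-h(TX)=h(X-E_l/T)-h(X)\ge0$. The variables $X-E_l/T$ converge to $X$ in mean square. Lower semicontinuity of relative entropy with respect to a Gaussian gives $\limsup_Th(X-E_l/T)\le h(X)$. So the gap in (4) vanishes. ∎

## V. Exact Solutions for Gamma Sources

*Achievability in Theorem 2.5(a).* Let $A_l=e^{-X}G_{s_l}$, with independent gamma variables. Given $(A_l)_{l\in S}$, the variable $e^X(1+\sum_{l\in S}A_l)$ is gamma with shape $r+s_S$. So the estimate
$$\hat X_S=\log\frac{r+s_S}{1+\sum_{l\in S}A_l}$$
has distortion $\delta(r+s_S)$. The $A_l$ are independent given $X$, so $I_l=I(X;A_l)=\eta(r)-\eta(r+s_l)$. Lemma 2.1 applies. By (6), this rate is also the minimum for a single description.

*Converse in Theorem 2.5(a).* Fix $S$ with $|S|\ge2$, and put $b=\alpha(D_S)$. We must show that $b\le r+s_S$, so we may assume $b>r$. For $t>0$, let $a=\alpha(D_S+t)$ and $Y=X+N_{a,b}$.

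By the beta–gamma identity in Appendix A, $X$ has the law of $Z_b+V$ for some $V$ independent of $Z_b$. By (A2), $Y$ then has the law of $Z_a+V$. Data processing and (A1) give
$$\mathsf D(Y\|X)\le \mathsf D(Z_a\|Z_b)=bt-g(D_S+t)+g(D_S)=o(t).$$
Since $X-\log r$ has the law of $Z_r$, (A1) and (A3) give
$$h(Y)=\eta(r)+rt-\mathsf D(Y\|X)=\eta(r)+rt-o(t).$$

Apply the first inequality in (3) to the descriptions in $S$, with their individual receivers and the receiver $S$. Substituting $R_l=\eta(r)-g(D_l)$ yields
$$0\ge(|S|-1)\big(rt-o(t)\big)+g(D_S+t)-g(D_S)-\sum_{l\in S}\big[g(D_l+t)-g(D_l)\big].$$
Divide by $t$ and let $t\downarrow0$. We obtain $0\ge(|S|-1)r+b-\sum_{l\in S}(r+s_l)$, which is $b\le r+s_S$.

*Proof of Theorem 2.5(b).* Take $t=\delta(r+s)-\delta(b)$ in (3). Then $e^Y$ is a constant multiple of a variable distributed as $G_{r+s}B$, which is gamma with shape $r$. Hence $h(Y)=\eta(r)$, and (3) is the stated expression.

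For achievability, let $(B,V_1,\dots,V_L)$ be Dirichlet with parameters $(r,s_1,\dots,s_L)$, independent of $G_b$. Put $A_l=V_l/B$. Then
$$e^X(1+A_l)=G_b(B+V_l),\qquad e^X\Big(1+\sum_lA_l\Big)=G_b .$$
Normalizing these variables by their means gives errors with distortions $D_l$ and $D_0$, as in (1). The second identity also gives $I(X;A_1,\dots,A_L)=h(X)-\eta(b)$.

The vector $(A_l)$ has the same law as in part (a). Using the conditional independence there,
$$\sum_lh(A_l)-h(A_1,\dots,A_L)=\sum_l\big[\eta(r)-\eta(r+s_l)\big]-\big[\eta(r)-\eta(r+s)\big].$$
The sum of this quantity and $I(X;A_1,\dots,A_L)$ is $\sum_lI_l$, and it equals the lower bound. ∎

## VI. Proof of Theorem 2.6

### A. The Quadratic and LINEX Measures

For a LINEX measure, rescale to $\rho_0$. The channel of Section IV is additive, and its central reconstruction is a function of $(A_1,A_2)$. Its EGC sum rate is therefore $I_1+I_2$, and Theorem 2.4 gives the first statement.

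For squared error, the statement is due to Zamir [15]. Explicitly, the Shannon-type outer bound is $2h(X)+\Phi^*$, where $\Phi^*$ is given by (5) with $g(D)=\frac12\log2\pi eD$. Let $t$ attain the maximum. Take $(E_1,E_2)$ Gaussian with variances $D_1,D_2$ and covariance $-t$, and let $E_0$ be their weighted average with weights proportional to $1/(D_l+t)$. Then $\mathbb EE_0^2\le D_0$ and $-h(E_1,E_2)=\Phi^*$, so this channel attains the bound as $T\to\infty$.

It remains to exclude every other measure.

### B. A Necessary Condition

Fix $\lambda_1,\lambda_2>0$, and define
$$\kappa(v)=\min_x\big[\lambda_1\rho(x)+\lambda_2\rho(x-v)\big].$$
Let $e_1(v)$ be a measurable minimizer, which lies between $0$ and $v$, and put $e_2(v)=e_1(v)-v$. The function $\kappa$ is convex and positive away from $0$, so $e^{-\kappa}$ is integrable. Let $\Delta$ have density proportional to $e^{-\kappa}$, and set
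$$\varphi_0(\omega)=\mathbb Ee^{i\omega\Delta},\qquad\varphi_j(\omega)=\mathbb Ee^{i\omega e_j(\Delta)},\quad j=1,2 .$$

The next lemma is a second-variation test. Related perturbation arguments appear in [6] and [22]. Here the perturbation is periodic in the source.

**Lemma 6.1.** *Suppose that the inequality*
$$\big|\varphi_0(\omega)-\varphi_1(\omega)\varphi_2(-\omega)\big|\le\big|\varphi_1(\omega)\varphi_2(-\omega)\big|\tag{10}$$
*fails for some $\lambda_1,\lambda_2,\omega$. Then, for some $\mathbf D$,*
$$\liminf_{T\to\infty}\big[R_{\rm add}(TX,\mathbf D)-R_{\rm sum}(TX,\mathbf D)\big]>0 .$$

*Proof:* **Step 1: a lower bound for additive channels.** Any additive channel for the source $TX$ satisfies
$$I(TX;A_0)=h(TX)-h(E_0|A_0),\qquad I(A_1;A_2)\ge h(TX)-h(E_1-E_2|A_2).$$
Bound the two conditional entropies by cross-entropies, with densities proportional to $e^{-\lambda_0\rho}$ and $e^{-\kappa}$. Since $\kappa(E_1-E_2)\le\lambda_1\rho(E_1)+\lambda_2\rho(E_2)$, we obtain, for any $\lambda_0>0$,
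$$R_{\rm add}-2h(TX)\ge-\Big[\log\!\int\! e^{-\lambda_0\rho}+\lambda_0D_0\Big]-\Big[\log\!\int\! e^{-\kappa}+\lambda_1D_1+\lambda_2D_2\Big].\tag{11}$$

**Step 2: a periodic channel.** Let $q$ be the density of $\Delta$ conditioned on $|\Delta|\le\ell$. Define
$$u_j(v)=e^{-i\omega e_j(v)}-\mathbb E_q\,e^{-i\omega e_j},$$
and let $\mathbf K$ be the $2\times2$ Gram matrix with entries $K_{jk}=\mathbb E_q[\bar u_ju_k]$. As $\ell\to\infty$,
$$\det(\mathbf I-\mathbf K)\to|\varphi_1(\omega)\varphi_2(-\omega)|^2-|\varphi_0(\omega)-\varphi_1(\omega)\varphi_2(-\omega)|^2<0 .$$
So the largest eigenvalue $\mu$ of $\mathbf K$ satisfies $\mu\ge\mu_0>1$ for all large $\ell$. Let $w$ be a corresponding unit eigenvector, and put
$$\chi(c,v)=\mathrm{Re}\big[e^{i\omega c}\big(w_1u_1(v)+w_2u_2(v)\big)\big].$$
Then $|\chi|<3$, and $\mathbb E_q\chi(c,\cdot)=0$ for every $c$.

Let $N$ be independent of $X$, with density proportional to $e^{-\lambda_0\rho}$ on $[-\tau,\tau]$. Put $C=TX-N$. Given $C=c$, draw $V$ with density $q(v)(1+\epsilon\chi(c,v))$, and set
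$$A_j=C-e_j(V),\qquad j=1,2 .$$
Since $V=A_2-A_1$ and $C=A_1+e_1(V)$, the central receiver can output $C$. The map $(C,V)\mapsto(A_1,A_2)$ is a composition of shears, so it preserves Lebesgue measure. Lemma 2.1 therefore achieves the sum rate
$$R_T=h(A_1)+h(A_2)-h(N)-h(V|C).\tag{12}$$

**Step 3: the limit $T\to\infty$.** Failure of (10) forces $\omega\ne0$. By the Riemann–Lebesgue lemma, $(C/T,\ \omega C\bmod2\pi)$ converges in law to $X$ paired with an independent uniform phase. Hence the law of $V$ tends to $q$.

Under $q$ and a uniform phase, $\chi^2$ has mean $w^*\mathbf Kw/2=\mu/2$. For each $v$, the phase average of $\chi$ is zero. Therefore
$$\lim_{T\to\infty} h(V|C)=h(q)-\epsilon^2\mu/4+O(\epsilon^3).\tag{13}$$

Similarly, $(A_j/T,\ \omega A_j\bmod2\pi)$ converges in law to $X$ paired with an independent phase. Substituting $c=a+e_j(v)$ in $\chi$ shows that this phase has density
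$$\frac1{2\pi}\Big(1+\epsilon\,\mathrm{Re}\big[e^{i\theta}(\mathbf Kw)_j\big]\Big).$$
Its relative entropy with respect to the uniform law is $\epsilon^2\mu^2|w_j|^2/4+O(\epsilon^3)$.

Let $J$ be a bounded interval containing $A_j/T$ for all large $T$, and let $U$ be uniform on $J$. Then $\log|J|-h(A_j/T)$ is the relative entropy of $(A_j/T,\ \omega A_j\bmod 2\pi)$ with respect to $(U,\ \omega TU\bmod2\pi)$. The latter pair converges in law to $U$ paired with an independent uniform phase. Joint lower semicontinuity of relative entropy gives
$$\limsup_{T\to\infty}\big[h(A_j)-h(TX)\big]\le-\epsilon^2\mu^2|w_j|^2/4+O(\epsilon^3).\tag{14}$$

All the $O(\epsilon^3)$ terms have absolute constants. Combining (12)–(14) gives
$$\limsup_{T\to\infty}\big[R_T-2h(TX)\big]\le-h(N)-h(q)-\frac{\epsilon^2}{4}\mu(\mu-1)+O(\epsilon^3).$$
Fix a small $\epsilon>0$. Then there is a $\gamma>0$, independent of $\tau$, $\lambda_0$ and all large $\ell$, such that
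$$\limsup_{T\to\infty}\big[R_T-2h(TX)\big]\le-h(N)-h(q)-\gamma .\tag{15}$$

**Step 4: comparison.** For large $T$, the channel meets the distortion levels
$$D_0=\mathbb E\rho(N),\qquad D_j=\tau+\mathbb E_q\max_{|s|\le\tau}\rho(e_j+s),\quad j=1,2 .$$
Choose $\ell$ large and then $\tau$ small, so that the second bracket in (11) is at most $h(q)+\gamma/3$. Then choose $\lambda_0$ large, so that the first bracket is at most $h(N)+\gamma/3$. Comparing (11) with (15) leaves a gap of at least $\gamma/3$. ∎

From now on, assume that (10) holds for all $\lambda_1,\lambda_2,\omega$. We show that $\rho$ is quadratic or LINEX.

### C. Even Measures

Take $\lambda_1=\lambda_2=\lambda/2$ and $e_1(v)=-e_2(v)=v/2$. Let $q_\lambda$ be the density proportional to $e^{-\lambda\rho}$, and let $\varphi$ be its real characteristic function. Condition (10) becomes
$$0\le\varphi(2\omega)\le2\varphi(\omega)^2\qquad\text{for all }\omega .\tag{16}$$
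For example, with absolute error and $\lambda=1$ we have $\varphi(\omega)=1/(1+\omega^2)$, and (16) fails at $\omega=3$.

Since $\varphi\ge0$ and $q_\lambda$ is bounded and continuous, Fourier inversion applies. It shows that $e^{-\lambda\rho}$ is the characteristic function of a law $P_\lambda$ with density $\varphi/(2\pi q_\lambda(0))$.

This holds for every $\lambda>0$, so $(P_\lambda)$ is a symmetric convolution semigroup. By the Lévy–Khintchine theorem [23],
$$\rho(x)=c_0x^2+\int(1-\cos\omega x)\,\nu(d\omega)$$
for a symmetric Lévy measure $\nu$. Moreover, $\lambda^{-1}P_\lambda[c,\infty)\to\nu[c,\infty)<\infty$ as $\lambda\downarrow0$, for all but countably many $c>0$.

The density $q_\lambda$ is unimodal, so integration by parts gives $\varphi(\omega)\le2q_\lambda(0)/\omega$ for $\omega>0$. Insert this bound for one factor on the right of (16), and integrate over $\omega\ge c$. The result is
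$$P_\lambda[2c,\infty)\le\frac{8q_\lambda(0)}{c}\,P_\lambda[c,\infty).$$
As $\lambda\downarrow0$, we have $q_\lambda(0)=1/\int e^{-\lambda\rho}\to0$. Dividing by $\lambda$ gives $\nu[2c,\infty)=0$ for all but countably many $c>0$. Thus $\nu=0$, and $\rho$ is quadratic.

### D. Analytic Measures

Normalize so that $\rho''(0)=1$. Fix $t>0$, and take $\lambda_1=n$ and $\lambda_2=n/t$, with real $n\to\infty$. Then $\kappa=n\kappa_t$, and $e_1,e_2$ do not depend on $n$. By the implicit function theorem, $\kappa_t,e_1,e_2$ are analytic near $0$, and $\kappa_t''(0)>0$.

For $F$ equal to $v$, $e_1(v)$ or $-e_2(v)$, let $\Lambda_F(u)$ be the stationary value of $uF(v)-\kappa_t(v)$ near $v=0$. It is analytic near $u=0$, with real Taylor coefficients.

**Lemma 6.2.** *For every sufficiently small real $\xi$, there is an $a_F(\xi)\ne0$ such that*
$$\mathbb Ee^{in\xi F(\Delta)}=e^{n\Lambda_F(i\xi)}\big(a_F(\xi)+o(1)\big)\qquad\text{as }n\to\infty .$$

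*Proof:* See Appendix C.

Put $\Sigma=\Lambda_v-\Lambda_{e_1}-\Lambda_{-e_2}$. By Lemma 6.2,
$$\frac{\varphi_0(n\xi)}{\varphi_1(n\xi)\varphi_2(-n\xi)}=e^{n\Sigma(i\xi)}\big(a(\xi)+o(1)\big),\qquad a(\xi)\neq0 .$$
By (10), this ratio has nonnegative real part for all large $n$. That is impossible unless $\Sigma(i\xi)$ is real, since otherwise the argument of the ratio rotates indefinitely. Hence $\Sigma$ is even, and **$\Sigma'$ is odd for every $t>0$.**

We now compute $\Sigma'$. Let $x(y)$ be the local inverse of $\rho'$, and write
$$f(y)=\frac1{x'(y)}=\rho''(x(y))=1+f_1y+f_2y^2+\cdots .$$
In terms of $y=\kappa_t'(v)$, the minimization defining $\kappa_t$ gives
$$e_1=x(y),\qquad e_2=x(-ty),\qquad v=x(y)-x(-ty).$$
The stationarity equation is $u\,dF/dy=y\,dv/dy$, and $\Lambda_F'(u)$ equals $F$ at the stationary point. Therefore
$$\Sigma'(u)=x(u)-x(-tu)-x(y_1)+x(-ty_2),\tag{17}$$
where $y_1$ and $y_2$ solve
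$$u=y_1+\frac{t\,y_1f(y_1)}{f(-ty_1)},\qquad y_2=\frac{t\,u\,f(y_2)}{tf(y_2)+f(-ty_2)} .$$
The right side of (17) is analytic in $(u,t)$ near $(0,0)$. So each of its Taylor coefficients in $t$ must be odd in $u$.

Write $k(u)=1/f(-tu)=1+tf_1u+t^2(f_1^2-f_2)u^2+O(t^3)$. Lagrange inversion gives
$$x(u)-x(y_1)=tuk-\frac{t^2}{2}\big(u^2fk^2\big)'+\frac{t^3}{6}\big(u^3f^2k^3\big)''+O(t^4),$$
where $f=f(u)$ and primes denote derivatives in $u$. Also $y_2=tu+t^2(f_1u^2-u)+O(t^3)$, so
$$x(-ty_2)=-t^2u-t^3(f_1u^2-u)+O(t^4).$$
Finally,
$$-x(-tu)=tu+\tfrac12f_1t^2u^2+\text{const}\cdot t^3u^3+O(t^4).$$

The coefficient of $t^2$ in (17) is thus
$$\tfrac32f_1u^2-u-\tfrac12(u^2f)' .$$
Its even part is $-\frac12\sum_{m\ge3,\ m\text{ odd}}(m+2)f_mu^{m+1}$. Hence $f_m=0$ for all odd $m\ge3$, and we may write $f=f_1u+f_{\rm e}$ with $f_{\rm e}$ even.

Up to an odd polynomial, the coefficient of $t^3$ in (17) is
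$$-f_1u^2-f_1(u^3f)'+\tfrac16(u^3f^2)'' .$$
Its even part is
$$f_1\Big[-u^2-(u^3f_{\rm e})'+\tfrac13(u^4f_{\rm e})''\Big]=\frac{f_1}{3}\sum_{m\ge2,\ m\text{ even}}(m+1)(m+3)f_mu^{m+2}.$$
This must vanish, which leaves two cases.

- If $f_1=0$, then $f$ is even and $x$ is odd. So $\rho$ is even near $0$, and by analyticity it is even everywhere. Subsection VI-C shows that $\rho$ is quadratic.
- If $f_1\ne0$, then $f(y)=1+f_1y$. This says that $\rho''=1+f_1\rho'$, so $\rho(x)=(e^{f_1x}-f_1x-1)/f_1^2$ near $0$, and hence everywhere.

Together with Lemma 6.1, this completes the proof of Theorem 2.6. ∎

## VII. Conclusion

Among even or nondegenerate analytic convex measures, additive test channels solve the high-resolution two-description problem exactly when the measure is quadratic or LINEX. In the LINEX case, the solution extends to any number of descriptions with tree-structured receivers. For gamma sources it also gives non-asymptotic answers.

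The results have limits. Theorem 2.4 determines the minimum sum rate, not every weighted sum rate of the kind studied in [9], [10], and for a general source it is exact only in the high-resolution limit. Theorem 2.6 does not cover measures that are neither even nor analytic. For the excluded measures, such as absolute error, we have shown that the additive value is not optimal, but we have not determined the optimum.

## Appendix A: Useful Facts on Gamma Variables

Let $Z_\alpha=\log(G_\alpha/\alpha)$. Direct computation gives $\mathbb E\rho_0(Z_\alpha)=\delta(\alpha)$, and the density of $Z_\alpha$ is
$$\exp\big\{-\eta(\alpha)-\alpha[\rho_0(z)-\delta(\alpha)]\big\}.\tag{A1}$$
We have $\eta'(\alpha)=1-\alpha\psi'(\alpha)=\alpha\delta'(\alpha)$, so $g'(D)=\alpha(D)$. The standard bounds $1/(2\alpha)<\delta(\alpha)<1/\alpha$ give $1/(2D)<g'(D)<1/D$.

Independent gamma variables, divided by their sum, form a Dirichlet vector that is independent of the sum (see [24]). In particular, the beta–gamma identity holds: $G_b$ times an independent $\mathrm{Beta}(a,b-a)$ variable has the law of $G_a$. Equivalently, for independent summands,
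$$Z_b+N_{a,b}\ \overset{\rm law}{=}\ Z_a .\tag{A2}$$
Also $\mathbb Ee^{N_{a,b}}=1$ and $\mathbb EN_{a,b}=\delta(b)-\delta(a)$. So for any $V$ independent of $N_{a,b}$,
$$\mathbb E\rho_0(V+N_{a,b})=\mathbb E\rho_0(V)+\delta(a)-\delta(b).\tag{A3}$$

## Appendix B: Proof of Lemma 2.1

The statement is standard [1], [7]. We give a proof that allows continuous alphabets and unbounded distortion.

We use the strong functional representation lemma [25]. It states that if $I=I(V;W)$ is finite, then $W$ can be represented as a function of $(V,Q)$, with $Q$ independent of $V$ and
$$H(W|Q)\le I+\log(I+1)+O(1).$$

Apply it successively to $W=A_l^k$ and $V=(X^k,A_1^k,\dots,A_{l-1}^k)$, with independent variables $Q_l$. Given $Q=(Q_1,\dots,Q_L)$, each $A_l^k$ is a discrete function of $X^k$. Averaged over $Q$, its entropy is at most $kI_l+O(\log k)$, and the per-letter distortions are at most $D_S$.

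By Carathéodory's theorem, these finitely many averages are reproduced by a mixture of finitely many values of $Q$. Time sharing among those values gives deterministic block maps whose entropies and distortions are within any desired slack.

Apply these maps to many independent blocks, and index the typical output sequences of each map. If some output is atypical, the encoder sends a reserved index in every description, and all receivers output $0$. This event has vanishing probability. Its contribution to the distortion also vanishes, because the averages $n^{-1}\sum_m\rho(X[m])$ are uniformly integrable. ∎

## Appendix C: Proof of Lemma 6.2

Choose $\tau,c>0$ such that, on the complex square $|\mathrm{Re}\,v|,|\mathrm{Im}\,v|\le\tau$, the functions $F$ and $\kappa_t$ are analytic and $\mathrm{Re}\,\kappa_t''\ge2c$. For real $|v|\ge\tau$, convexity shows that $\kappa_t(v)\ge c\tau^2$ and that $\kappa_t$ grows at least linearly. So this range contributes $O(e^{-nc\tau^2})$ to
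$$\int e^{n(i\xi F(v)-\kappa_t(v))}\,dv .$$

For small $\xi$, the exponent has a stationary point $v_\xi=O(\xi)$, and $\Lambda_F(i\xi)=O(\xi^2)$. Deform $[-\tau,\tau]$ into the horizontal segment through $v_\xi$ and two vertical segments of length $O(\xi)$. If $\xi$ is small enough, then $\mathrm{Re}(i\xi F-\kappa_t)\le-c\tau^2/2$ on the vertical segments.

On the horizontal segment, the real part of the exponent is strictly concave, with its maximum at $v_\xi$. Laplace's method gives the contribution
$$e^{n\Lambda_F(i\xi)}\sqrt{\frac{2\pi}{n\,(\kappa_t''-i\xi F'')(v_\xi)}}\;\big(1+o(1)\big).$$
For small $\xi$ this dominates the other contributions. Dividing by the same expression at $\xi=0$ proves the lemma. ∎
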